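\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ab}{\mathfrak a}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Toda brackets and the inverses of the Lax operator]
{The Poisson structure of affine Toda field theories and the two
inverses of the Lax operator}
\author{Claude}
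\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Enriquez and Frenkel for the
nonlocal Poisson brackets of affine Toda fields on $B_-\times N_+$. The
adjoint Lax operator has two inverses, one on each completion of the loop
algebra, and the bracket is their difference. We also correct a sign in the
printed formula.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld and Sokolov \cite{DS} studied the Toda theory and the mKdV
hierarchy of an affine Lie algebra by dressing the Lax operator
$\pa+p_{-1}+u$. By the work of Feigin and Frenkel \cite{FF} and of Enriquez
and Frenkel \cite{EFr}, the dressing operator identifies the ring $\pi_0$ of
local fields with the ring of functions on a homogeneous space $N_+/A_+$.
Following the lattice construction of \cite{EFe}, Enriquez and Frenkel
\cite{EF} adjoined to $\pi_0$ half integrals of motion and half screening
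charges. They defined a nonlocal vertex Poisson algebra (VPA) structure on
the resulting ring $\bar\pi_0=\CC[B_-\times N_+]$. Their main result,
\cite[Thm.~3.1]{EF}, expresses this structure through the left and right
actions of the loop algebra.

The only proof known to us is the original one. It first computes the
nonlocal parts of the brackets between $B_-$ and $B_-$, $N_+$ and $N_+$, and
$B_-$ and $N_+$. This requires the hamiltonian property of the integrals of
motion, a factorization of the dressing operator, and an invariance argument
to fix constants of integration. The local parts are then identified by a
second round of differential equations.

The goal of this note is to derive the theorem from two elementary facts
about the operator $L=\pa+\ad(p_{-1}+u)$. First, the derivations of
$\bar\pi_0$ that commute with $\pa$ are the solutions of $L\xi=0$. Second,
the two components of a point of $B_-\times N_+$ conjugate $L$ to $\pa$ and
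to $\pa+\ad p_{-1}$, and so provide two inverses $G_-$ and $G_+$ of $L$. The
formula of \cite{EF} then reads
$$
P(f_1\otimes f_2)=\lan\nabla f_1,(G_+-G_-)\nabla f_2\ran .
$$
The right hand side is compatible with $\pa$ because $L(G_+-G_-)=0$, and it
only remains to evaluate it on generators. Local and nonlocal terms are
never separated, and the integrals of motion need no computation. The
consistency of the definition of $P$, which is established separately in
\cite[Sect.~2]{EF}, comes out of the same argument. So does the fact that
$P$ is determined by its restriction to $\pi_0$.

Several ingredients are borrowed. The idea of comparing $P$ with the bracket
given by the geometric formula is from \cite{EF}, where the series
(\ref{series}) also appears as a solution of a differential equation. Step~4
of our proof is a version of the computation in \cite[Lemma~3.1]{EF}.
Variation of constants is the classical way to find the brackets of a
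transition matrix \cite{FT}; see \cite{MS} for brackets of wave functions. A
difference of two Green's functions is the pattern of the Peierls bracket
\cite{Pe}. Reducing the Jacobi identity to generators is standard
\cite{BDK,DK}. None of the lemmas or propositions of \cite{EF} is assumed.

The formula printed in the arXiv text of \cite{EF} lacks a factor $(-1)^k$
in its $k$th local term. We prove the formula with this factor, and show in
Remark~\ref{sign} that it cannot be omitted.

Sections 1 and 2 contain the definitions. The theorem is proved in
Section~3, apart from a formal property of the Jacobi expression which is
checked in Section~4.

\section{Nonlocal brackets.}

In this section $R$ is a commutative $\CC$-algebra with a derivation
$f\mapsto f'$. The definitions are those of \cite[Sect.~1]{EF}.

\subsection{Operators and kernels.}

Let $\cA$ be the algebra obtained from $R$ by adjoining an invertible
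element $\pa$ subject to $\pa f=f\pa+f'$. It has an anti-involution with
$f^*=f$ and $\pa^*=-\pa$. We write $T(x),T(y),T(z)$ for the copies of
$T\in\cA$ in a tensor power of $\cA$.

Let $\cR_2$ and $\cR_3$ be the left modules over $\cA^{\otimes2}$ and
$\cA^{\otimes3}$ with one generator, $\de_{xy}$ and $\de_{xyz}$
respectively, and the following relations: the sum of the copies of $\pa$
kills the generator, and all copies of any $f\in R$ agree on it. We identify
$\cR_2$ with $\cA$ by $S(x)T(y)\de_{xy}=ST^*$. Thus
$$
f_1(x)f_2(y)\pa_x^k\de_{xy}=f_1\pa^kf_2,
$$
and $\pa_y$ acts as right multiplication by $-\pa$.

\subsection{The axioms.}

Let $M$ be a left $\cA$-module. A derivation $D:R\to M$ is called
{\em $\pa$-linear} if $D(f')=\pa Df$ for all $f$. By a {\em bracket} we mean
a linear map $P:R\otimes R\to\cA$ such that each $P(\,\cdot\otimes f)$ is a
$\pa$-linear derivation and
$$
P(f_2\otimes f_1)=-P(f_1\otimes f_2)^*.
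$$
For a bracket we therefore have
\begin{equation}\label{second}
P(f\otimes vw)=P(f\otimes v)w+P(f\otimes w)v,\qquad
P(f\otimes v')=-P(f\otimes v)\pa .
\end{equation}

Make $\cR_3$ an $\cA$-bimodule by $S\cdot m\cdot T=S(y)T^*(z)m$. For
$f\in R$ let $d_f:\cA\to\cR_3$ be the derivation with
$$
d_f\pa=0,\qquad d_fv=P(f\otimes v)(x)\de_{xyz}\quad(v\in R).
$$
It respects the relations of $\cA$ by (\ref{second}). In \cite{EF}, $d_fT$
is written $P_{x,yz}(f\otimes T(y)\de_{yz})$. Put
\begin{equation}\label{J}
J(f_1,f_2,f_3)=d_{f_1}P(f_2\otimes f_3)-\si_{xy}d_{f_2}P(f_1\otimes f_3)
-\si_{xz}d_{f_3}P(f_2\otimes f_1),
\end{equation}
where $\si_{xy},\si_{xz}$ exchange the indicated variables. A
{\em nonlocal VPA structure} is a bracket with $J=0$.

\begin{lemma}\label{jacobi}
For any bracket, $J$ is a $\pa$-linear derivation in each of its three
arguments, where $\cA$ acts on $\cR_3$ through $x$, $y$, $z$ respectively.
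\end{lemma}

This formal verification is carried out in Section~4.

\section{The extended algebra of fields $\bar\pi_0$.}

\subsection{Notation.}

Take an affine Kac-Moody algebra with simple roots $\al_0,\dots,\al_l$ and
Chevalley generators $e_i,f_i$, and let $\g$ be its derived algebra modulo
the center. Let $\g=\bigoplus_k\g_k$ be the principal gradation. Put
$\h=\g_0$, $\n_\pm=\bigoplus_{\pm k>0}\g_k$ and $\bb_\pm=\h\oplus\n_\pm$. We
write $\xi_k$ for the component of degree $k$ of $\xi$, and
$$
\xi_+=\sum_{k>0}\xi_k,\qquad \xi_-=\sum_{k\le0}\xi_k .
$$
The invariant form $\lan\,,\ran$ puts $\g_k$ and $\g_{-k}$ in duality. Let
$h_i\in\h$ correspond to $\al_i$, so that
$\lan h_i,h_j\ran=(\al_i,\al_j)$; then $h_1,\dots,h_l$ is a basis of $\h$.
Let $t$ be the canonical tensor of the form, and let
$s=\sum_\al e^\al\otimes e_\al$ be its part in $\n_+\otimes\n_-$.

Set $p=p_{-1}=\sum_{i=0}^l\frac{(\al_i,\al_i)}2f_i$ and
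$\ab=\operatorname{Ker}\ad p$. By \cite[Prop.~3.8]{Kac},
$$
\g=\ab\oplus\operatorname{Im}\ad p .
$$
This decomposition is graded and orthogonal, and $\ad p$ is bijective on the
second summand. We have $\ab\cap\h=0$, since the roots $\al_i$ span $\h^*$.
Let $\pi$ be the projection onto $\ab$, and put $a=(\pi\otimes1)t$. Thus
$a=\sum_mp_m\otimes p_{-m}$ for dual homogeneous bases of $\ab$.

\subsection{The variety $B_-\times N_+$.}

Let $B_-$ and $N_+$ be the groups of $\bb_-$ and $\n_+$. As in \cite{EF},
their rings of functions are generated by matrix coefficients in loop
representations. So we may regard them as proalgebraic groups, with Lie
algebras $\prod_{k\le0}\g_k$ and $\prod_{k>0}\g_k$. From now on
$$
R=\CC[B_-]\otimes\CC[N_+],
$$
and $g=(b,n)$ is the universal point. Formulas containing $b$, $n$ or $g$
are identities between matrix coefficients.

Thinking of $g$ as the product $bn$, one gets left and right vector fields
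for $\eta\in\g$:
\begin{equation}\label{lr}
\begin{aligned}
\ell(\eta)b&=b\,(\Ad_b^{-1}\eta)_-,&\qquad
\ell(\eta)n&=(\Ad_b^{-1}\eta)_+\,n,\\
r(\eta)b&=b\,(\Ad_n\eta)_-,& r(\eta)n&=(\Ad_n\eta)_+\,n .
\end{aligned}
\end{equation}
The derivation of $R$ is $f'=r(p)f$. Put $u=(\Ad_np)_0$ and
$u_i=\lan h_i,u\ran$. Since $(\Ad_np)_-=p+u$, we have
\begin{equation}\label{evol}
b'=b(p+u),\qquad n'=np-(p+u)n .
\end{equation}

The theorem is stated in terms of the following identification
(\cite{FF}, \cite[Thms.~1, 5 and Prop.~9]{EFr}). The functions
$u_1,\dots,u_l$ and their derivatives freely generate the ring
$\pi_0=\CC[N_+/A_+]$, where $A_+$ is the group of $\ab\cap\n_+$. The ring
$\CC[N_+]$ is a polynomial ring over $\pi_0$ in the half integrals of motion
$F_m$, and $F_m'=H_m\in\pi_0$ are the densities of the mKdV hamiltonians.
Hence $R$ is the differential algebra
$$
\bar\pi_0=\pi_0\otimes\CC[F_m]\otimes\CC[B_-].
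$$

\subsection{The rules defining $P$.}\label{rules}

The trigonometric $r$-matrices are $R^-=s-\frac12t$ and
$R^+=\frac12t-s^{(21)}$. Let $pr_-(\xi)=\xi_-$. The structure of
\cite[Sect.~2]{EF} is prescribed by
\begin{align}
P(u_i\otimes u_j)&=(\al_i,\al_j)\,\pa_x\de_{xy},\label{uu}\\
P(b\otimes u_j)&=-\pa_y\big[\Ad_{b(y)}(h_j)\,b(x)\,\pa_x^{-1}\de_{xy}\big],
\label{bu}\\
P(b\otimes b)&=pr_-^{\otimes2}\big[\Ad_{b(x)}^{\otimes2}R^-
-\Ad_{b(y)}^{\otimes2}R^+\big]\big(b(x)\otimes b(y)\big)\pa_x^{-1}\de_{xy}.
\label{bb}
\end{align}
The brackets of the $F_m$ are obtained there by integrating those of the
$H_m$:
\begin{equation}\label{FF}
P(F_m\otimes f)=\pa_x^{-1}P(H_m\otimes f),\qquad
P(F_m\otimes F_k)=\pa_x^{-1}\pa_y^{-1}P(H_m\otimes H_k),
\end{equation}
for $f$ in $\pi_0$ or in $\CC[B_-]$. All other values are derived by the
Leibniz rule, $\pa$-linearity and antisymmetry.

Every bracket satisfies (\ref{FF}), because $H_m=F_m'$. Therefore, if we
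exhibit a bracket satisfying (\ref{uu})--(\ref{bb}), then these rules are
consistent and that bracket is $P$.

\section{The bracket as a difference of two inverses.}

\subsection{Derivations and the Lax operator.}

For a left $\cA$-module $M$ let $\g(M)=\prod_k\g_k\otimes M$. Let $\g^+(M)$
and $\g^-(M)$ be the subspaces of series whose degrees are bounded below and
above, respectively; we use the same notation for $R$ in place of $M$. Then
$\Ad_n$ acts on $\g^+(M)$, and $\Ad_b$ acts on $\g^-(M)$. The pairing
$$
\lan\eta\otimes f,\zeta\otimes m\ran=\lan\eta,\zeta\ran fm
$$
is a finite sum on $(\g\otimes R)\times\g(M)$ and on
$\g^\pm(R)\times\g^\pm(M)$. On the last two spaces it is invariant under
$\Ad_n$ and $\Ad_b$ respectively.

The components of $b^{-1}db+dn\,n^{-1}$ form a basis of the module of
differentials of $R$. Expanding $df$ in this basis, we obtain a gradient
$\nabla f\in\g\otimes R$, which is a finite sum. Every derivation $R\to M$
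is of the form
$$
D_\xi f=\lan\nabla f,\xi\ran,\qquad\text{that is,}\qquad
D_\xi b=b\,\xi_-,\quad D_\xi n=\xi_+n,
$$
for a unique $\xi\in\g(M)$. The gradient of a function on $B_-$ lies in
$\bb_+\otimes R$, and that of a function on $N_+$ lies in $\n_-\otimes R$.
By (\ref{lr}),
\begin{equation}\label{lrgrad}
\ell(\eta)f=\lan\Ad_b\nabla f,\eta\ran,\qquad
r(\eta)f=\lan\Ad_n^{-1}\nabla f,\eta\ran .
\end{equation}
Also $D_\xi u=[\xi_+,\Ad_np]_0=[\xi_1,p]$, so that $\nabla u_j=[p,h_j]$.

Let $L=\pa+\ad(p+u)$, acting on $\g(M)$.

\begin{lemma}\label{linear}
The derivation $D_\xi$ is $\pa$-linear if and only if $L\xi=0$. In this case
\begin{equation}\label{split}
L\xi_-=D_\xi u,\qquad L\xi_+=-D_\xi u .
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D_\xi$. The map $f\mapsto\pa Df-D(f')$ is a derivation, and
(\ref{evol}) gives
$$
\pa Db-D(b')=b\,(L\xi_--Du),\qquad \pa Dn-D(n')=(L\xi_++Du)\,n .
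$$
So $D$ is $\pa$-linear exactly when (\ref{split}) holds. Since
$Du=-[p,\xi_1]$, the two expressions in parentheses are $(L\xi)_-$ and
$(L\xi)_+$.
\end{proof}

Define operators $C_k$ on $\g$, of degree $k+1$, by
$$
C_{-1}=\pi,\qquad C_k=(-1)^k(\ad p)^{-k-1}(1-\pi)\quad(k\ge0).
$$

\begin{lemma}\label{green}
The operator $L$ is invertible on $\g^-(M)$ and on $\g^+(M)$, with
respective inverses
\begin{equation}\label{series}
G_-=\Ad_b^{-1}\circ\,\pa^{-1}\circ\Ad_b,\qquad
G_+=\Ad_n\circ\Big(\sum_{k\ge-1}C_k\pa^k\Big)\circ\Ad_n^{-1}.
\end{equation}
The operator $G_-$ does not raise degrees, and $G_+$ sends series of degrees
$\ge0$ to series of degrees $>0$.
\end{lemma}

\begin{proof}
By (\ref{evol}), $L=\Ad_b^{-1}\circ\,\pa\circ\Ad_b$ on $\g^-(M)$, and
$L=\Ad_n\circ(\pa+\ad p)\circ\Ad_n^{-1}$ on $\g^+(M)$. The inverse of
$\pa+\ad p$ is $\pa^{-1}$ on $\ab$. On $\operatorname{Im}\ad p$ it is the
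geometric series $\sum_{k\ge0}C_k\pa^k$, which converges in $\g^+(M)$ because
$C_k$ has degree $k+1$. The last assertion holds because $\Ad_b^{\pm1}$ do
not raise degrees, $\Ad_n^{\pm1}$ do not lower them, and $\pi(\h)=0$.
\end{proof}

\begin{corollary}\label{unique}
A $\pa$-linear derivation $R\to M$ that vanishes on $u_1,\dots,u_l$ is zero.
\end{corollary}

\begin{proof}
By (\ref{split}), $L\xi_\pm=0$. As $\xi_\pm\in\g^\pm(M)$, Lemma~\ref{green}
gives $\xi_\pm=0$.
\end{proof}

\subsection{The geometric formula.}

We now take $M=\cA$, and view gradients as elements of
$\g\otimes\cA=\g^+(\cA)\cap\g^-(\cA)$. Both $G_+$ and $G_-$ apply to them.

\begin{theorem}\label{main}
The rules of Sect.~\ref{rules} define a nonlocal VPA structure $P$ on
$\bar\pi_0=\CC[B_-\times N_+]$, and $P$ is the only bracket satisfying
{\rm(\ref{uu})}. It is given by
\begin{equation}\label{short}
P(f_1\otimes f_2)=\lan\nabla f_1,(G_+-G_-)\nabla f_2\ran,
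\end{equation}
or, equivalently, by
\begin{equation}\label{long}
\begin{aligned}
P(g\otimes g)={}&\big[-\ell^{\otimes2}(t)+r^{\otimes2}(a)\big]
\big(g(x)\otimes g(y)\big)\,\pa_x^{-1}\de_{xy}\\
&+\sum_{k\ge0}(-1)^k\,
r^{\otimes2}\Big(\big((\ad p)^{-k-1}\otimes1\big)(t-a)\Big)
\big(g(x)\otimes g(y)\big)\,\pa_x^k\de_{xy}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Denote the right hand side of (\ref{short}) by $Q(f_1\otimes f_2)$.

\smallskip
{\em Step 1. The two formulas agree.} Put $U_i=\Ad_b\nabla f_i$ and
$X_i=\Ad_n^{-1}\nabla f_i$. By (\ref{series}),
\begin{equation}\label{expand}
Q(f_1\otimes f_2)=-\lan U_1,\pa^{-1}U_2\ran
+\sum_{k\ge-1}\lan X_1,C_k\pa^kX_2\ran,
\end{equation}
and all sums are finite for degree reasons. The tensor $(C_k\otimes1)t$
equals $a$ for $k=-1$, and $(-1)^k((\ad p)^{-k-1}\otimes1)(t-a)$ for
$k\ge0$. So by (\ref{lrgrad}), formula (\ref{expand}) is (\ref{long}), term
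by term.

\smallskip
{\em Step 2. $Q$ is a bracket.} We have $Q(\,\cdot\otimes f_2)=D_\xi$ with
$\xi=(G_+-G_-)\nabla f_2$. Since $L\xi=\nabla f_2-\nabla f_2=0$, this
derivation is $\pa$-linear by Lemma~\ref{linear}. As $\ad p$ is skew, the
transpose of $C_k$ is $(-1)^{k+1}C_k$, while $(\pa^k)^*=(-1)^k\pa^k$. Hence
each term of (\ref{expand}) is antisymmetric.

\smallskip
{\em Step 3. $Q$ satisfies {\rm(\ref{uu})} and {\rm(\ref{bu})}.} Take
$f_2=u_j$. In $\g\otimes\cA$ we have $Lh_j=h_j\pa+[p,h_j]=h_j\pa+\nabla u_j$,
and $(G_+-G_-)Lh_j=0$. Therefore
$$
\xi=(G_+-G_-)\nabla u_j=G_-(h_j\pa)-G_+(h_j\pa).
$$
By Lemma~\ref{green}, the first term has degrees $\le0$ and the second has
degrees $>0$. So $\xi_-=G_-(h_j\pa)$. Now (\ref{split}) gives
$Q(u\otimes u_j)=L\xi_-=h_j\pa$, which is (\ref{uu}). Next,
$Q(b\otimes u_j)=(\Ad_b\xi_-)\,b(x)$, where
$$
\Ad_b\xi_-=\pa^{-1}\Ad_b(h_j)\,\pa
=-\pa_y\big[\Ad_{b(y)}(h_j)\,\pa_x^{-1}\de_{xy}\big].
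$$
This is (\ref{bu}).

\smallskip
{\em Step 4. $Q$ satisfies {\rm(\ref{bb})}.} Let $f_1,f_2\in\CC[B_-]$, so
that $\nabla f_i\in\bb_+\otimes R$. Then $G_+\nabla f_2$ has degrees $>0$ and
is orthogonal to $\nabla f_1$. Thus
$$
Q(f_1\otimes f_2)=-\lan U_1(x),U_2(y)\ran\,\pa_x^{-1}\de_{xy}.
$$
Write $U_i=V_i+W_i$, with $V_i$ of degrees $\ge0$ and $W_i$ of degrees $<0$.
The derivative of $f_i$ in the direction $\eta_-b$ is
$\lan U_i,\eta_-\ran=\lan V_i,\eta\ran$. Since $t$ is invariant, the value
prescribed by (\ref{bb}) is $c\,\pa_x^{-1}\de_{xy}$, where
$$
c=\big\lan\Ad_{b(x)}^{\otimes2}s+\Ad_{b(y)}^{\otimes2}s^{(21)}-t,\;
V_1(x)\otimes V_2(y)\big\ran\in R\otimes R .
$$
The pairing of $s$ with $\eta\otimes\zeta$ is the pairing of the $\n_-$-part
of $\eta$ with $\zeta$. The $\n_-$-part of
$\Ad_b^{-1}V_1=\nabla f_1-\Ad_b^{-1}W_1$ is $-\Ad_b^{-1}W_1$. So the first
term of $c$ is $-\lan W_1(x),V_2(y)\ran$. In the same way the second is
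$-\lan V_1(x),W_2(y)\ran$, and the third is $-\lan V_1(x),V_2(y)\ran$. As
$\lan W_1(x),W_2(y)\ran=0$, their sum is $-\lan U_1(x),U_2(y)\ran$.

By Sect.~\ref{rules}, Steps 2--4 show that $P$ is well defined and equal to
$Q$.

\smallskip
{\em Step 5. Uniqueness and the Jacobi identity.} The difference of two
brackets satisfying (\ref{uu}) vanishes, by Corollary~\ref{unique} applied in
each argument in turn. Finally, $J(u_i,u_j,u_k)=0$, because (\ref{uu}) has
constant coefficients. By Lemma~\ref{jacobi} we may apply
Corollary~\ref{unique}, with $M=\cR_3$, in each of the three arguments. This
gives $J=0$.
\end{proof}

\begin{remark}\label{sign}
Formula (\ref{long}) is that of \cite[Thm.~3.1]{EF}, except for the factor
$(-1)^k$; equivalently, $\pa_x^k\de_{xy}$ should be read there as
$\pa_y^k\de_{xy}$ for $k\ge0$. To see that the factor is needed, take
$f_1=u_i$ and $f_2=u_j$ in (\ref{expand}). Then $X_1$ and $X_2$ begin in
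degree $-1$, with $[p,h_i]$ and $[p,h_j]$. So the terms with $k\ge2$ vanish,
and the term with $k=1$ is
$$
-\lan[p,h_i],(\ad p)^{-1}h_j\ran\,\pa=(\al_i,\al_j)\,\pa .
$$
Without the factor $(-1)^k$, the formula would give
$P(u_i\otimes u_j)=-(\al_i,\al_j)\pa_x\de_{xy}$, contrary to the definition
(\ref{uu}).
\end{remark}

The formula for the dressing operator, \cite[Cor.~3.1]{EF}, follows with the
same correction.

\begin{corollary}
On $\CC[N_+]$, the bracket is given by {\rm(\ref{long})} with $n$ in place of
$g$ and without the term $\ell^{\otimes2}(t)$. On $\pi_0=\CC[N_+/A_+]$, the
term $r^{\otimes2}(a)$ vanishes as well.
\end{corollary}

\begin{proof}
For $f_1,f_2\in\CC[N_+]$, both $U_1$ and $U_2$ have degrees $<0$, so
$\lan U_1,\pa^{-1}U_2\ran=0$. Each term of $a$ has one factor in
$\ab\cap\n_+$, and the right action of this factor kills $\pi_0$.
\end{proof}

\section{Proof of Lemma \ref{jacobi}.}

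The map $T\mapsto\si_{yz}d_f(T^*)$ is a derivation $\cA\to\cR_3$ that agrees
with $d_f$ on generators, so it equals $d_f$. By this and the antisymmetry
of $P$, the iterated bracket $d_{f_1}P(f_2\otimes f_3)$ changes sign when
$(f_2,y)$ and $(f_3,z)$ are exchanged. Hence $J$ is the sum of the cyclic
permutations of this iterated bracket, and it suffices to treat the argument
$f_3$.

For $v,w\in R$ we have $d_{vw}=v(x)d_w+w(x)d_v$ and $d_{v'}=\pa_xd_v$, since
in each case both sides are derivations of $\cA$ that agree on generators.
So the third term of (\ref{J}) is a $\pa$-linear derivation in $f_3$, for the
action through $z$.

Put $S_v=P(f_1\otimes v)$ and $T_v=P(f_2\otimes v)$. By (\ref{second}),
$d_{f_1}T_{v'}=\pa_zd_{f_1}T_v$ and
$$
d_{f_1}T_{vw}=w(z)\,d_{f_1}T_v+v(z)\,d_{f_1}T_w
+\big(S_w(x)T_v(y)+S_v(x)T_w(y)\big)\de_{xyz}.
$$
The same two identities hold with $\si_{xy}d_{f_2}S$ in place of $d_{f_1}T$,
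and with the same last term, since that term is unchanged when $(S,x)$ and
$(T,y)$ are exchanged. It therefore cancels between the first two terms of
(\ref{J}), whose difference is thus a $\pa$-linear derivation in $f_3$.
\hfill$\Box$

\end{document}
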